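\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{{\rm i}}
\newcommand{\M}{\mathscr M}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathfrak r}
\numberwithin{equation}{section}

\begin{document}

\title{On generic stabilization of small solutions and on ground states in the nonlinear Dirac equation with a trapping potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna and Tarulli showed that small $H^4$ solutions of a nonlinear Dirac equation on $\R^3$ with a trapping potential split into one standing wave and radiation, provided a Fermi Golden Rule holds. For every fixed Soler type nonlinearity with nonzero cubic term, we prove that this rule holds for an open dense set of potentials. For these potentials the splitting is therefore unconditional. We obtain it in $H^s$ for all $s>3/2$, and for all $s>1$ if the equation is cubic. We also decide which standing waves are stable when the eigenvalues have one sign, and when there are two eigenvalues. In the latter case both families can be unstable.
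\end{abstract}

\noindent{\bf Keywords:} Nonlinear Dirac equation, standing waves, Fermi Golden Rule.

\section{Introduction}

The subject of this paper is the nonlinear Dirac equation (NLD)
\begin{equation}\label{NLD}
\im u_t=Hu+F(u),\qquad F(u):=g(u^\dagger\beta u)\beta u,\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R^3\to\C^4$. Here $\dagger$ is the conjugate transpose, $\M>0$, and
\[
H=D_\M+V,\quad D_\M=-\im\alpha\cdot\nabla+\M\beta,\quad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\quad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},
\]
with $\sigma_j$ the Pauli matrices. Up to the sign of $g$, which plays no role, this is the equation studied by Cuccagna and Tarulli \cite{CT}.

We write $\langle f,h\rangle=\int h^\dagger f\,dx$, $\|f\|_{H^{s,\tau}}=\|\langle x\rangle^\tau f\|_{H^s}$ and $L^{2,\tau}=H^{0,\tau}$. Let $\mathcal V$ be the space of Schwartz functions on $\R^3$ with values in the hermitian $4\times4$ matrices, with its usual topology. Our first three hypotheses are those of \cite{CT}.
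\begin{itemize}
\item[(H1)] $g\in C^\infty(\R,\R)$ and $g(0)=0$.
\item[(H2)] $V\in\mathcal V$.
\item[(H3)] The eigenvalues $e_1<\dots<e_n$ of $H$ are simple and lie in $(-\M,\M)$. The thresholds are regular: $(H\mp\M)u=0$ has no nonzero smooth solution with $u=O(|x|^{-1})$.
\end{itemize}
Let $\e=(e_1,\dots,e_n)$ and let $\phi_1,\dots,\phi_n$ be orthonormal eigenfunctions. We call $s$ \emph{admissible} if $s>3/2$, or if $s>1$ and $g$ is linear.

We formulate the other two hypotheses as Cuccagna and Maeda \cite{CM2} do for the nonlinear Schr\"odinger equation (NLS). Let $\mathcal I=\{m\in\Z^n:\sum_jm_j=1\}$; it contains the standard basis vectors $\one_j$. Write $m^\pm$ for the positive and negative parts of $m$, and set
\[
\|m\|=\sum_j|m_j|,\qquad z^m=\prod_jz_j^{m_j^+}\overline z_j^{\,m_j^-}\quad(z\in\C^n).
\]
For $k,m\in\mathcal I$ write $k\prec m$ if $|k_j|\le|m_j|$ for all $j$ and $\|k\|<\|m\|$. Call $m\in\mathcal I$ \emph{resonant} if $|m\cdot\e|>\M$, and set
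\begin{gather*}
\mathbf K=\{m\in\mathcal I:\text{ no }k\prec m\text{ is resonant}\},\\
\mathbf R=\{m\in\mathbf K:m\text{ is resonant}\},\qquad \mathbf N=\mathbf K\setminus\mathbf R.
\end{gather*}
These sets are finite by Lemma \ref{lem:comb}, and $k\prec m\in\mathbf K$ implies $k\in\mathbf N$.
\begin{itemize}
\item[(H4$'$)] The numbers $m\cdot\e$, $m\in\mathbf K$, are distinct and different from $\pm\M$.
\end{itemize}
Let $[z^m]$ denote the coefficient of $z^m$ in a Taylor expansion in $(z,\overline z)$ at $0$. Starting from $\phi_{\one_j}=\phi_j$, define Schwartz functions by induction on $\|m\|\ge3$:
\begin{equation}\label{rec}
\begin{aligned}
G_m&=[z^m]\,F\Big(\sum_{k\prec m}z^k\phi_k\Big)&&(m\in\mathbf K),\\
\phi_m&=-(H-m\cdot\e)^{-1}G_m&&(m\in\mathbf N).
\end{aligned}
\end{equation}
Let $R_H^\pm(\lambda)=(H-\lambda\mp\im0)^{-1}$ and $\delta(H-\lambda)=\frac1{2\pi\im}(R_H^+(\lambda)-R_H^-(\lambda))\ge0$. The Fermi Golden Rule (FGR) is the following condition.
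\begin{itemize}
\item[(H5$'$)] $\Gamma_m:=\langle\delta(H-m\cdot\e)G_m,G_m\rangle>0$ for all $m\in\mathbf R$.
\end{itemize}
Hypotheses (H4)--(H5) of \cite{CT} imply (H4$'$)--(H5$'$), see Remark \ref{rem:compare}. We recall the standing waves from \cite[Proposition 1.1]{CT}.

\begin{proposition}[Bound states]\label{prop:bound}
Assume (H1)--(H3). For each $j$ and each small $\zeta\in\C$, the equation $HQ+F(Q)=EQ$ has a unique small solution $Q_{j\zeta}=\zeta\phi_j+O(|\zeta|^3)$ with $\langle Q_{j\zeta},\phi_j\rangle=\zeta$ and real frequency $E_{j\zeta}=e_j+O(|\zeta|^2)$.
\end{proposition}

For a time interval $I$ let
\[
\|\eta\|_{S(I)}=\|\eta\|_{L^\infty(I,H^s)}+\|\eta\|_{L^2(I,H^{s,-2})}+\|\eta\|_{L^2(I,L^\infty)}.
\]
Our main result is the following. If $H$ has no eigenvalues, the standing waves are to be omitted from it.

\begin{theorem}\label{thm:main}
Assume (H1) and $g'(0)\ne0$. There is an open dense set $\mathcal O\subset\mathcal V$ such that, for every $V\in\mathcal O$ and every admissible $s$, there are $\epsilon_0,C>0$ with the following property.

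If $\epsilon=\|u_0\|_{H^s}<\epsilon_0$, then \eqref{NLD} has a unique solution in $C([0,\infty),H^s)\cap L^2_{loc}([0,\infty),L^\infty)$. There are $z\in C^1([0,\infty),\C^n)$, an index $j_0$, a number $\rho_+\ge0$ and $\eta_+\in H^s$ such that, as $t\to+\infty$,
\begin{equation}\label{asym}
\begin{gathered}
\|u(t)-Q_{j_0z_{j_0}(t)}-e^{-\im tD_\M}\eta_+\|_{H^s}\to0,\\
|z_{j_0}(t)|\to\rho_+,\qquad z_j(t)\to0\quad(j\ne j_0).
\end{gathered}
\end{equation}
Moreover $u=\sum_jQ_{jz_j}+A+\eta$, where $\|A(t)\|_{H^{4,4}}\to0$ and
\begin{equation}\label{bounds}
\|z\|_{L^\infty}+\|\eta\|_{S([0,\infty))}+\|\eta_+\|_{H^s}\le C\epsilon,\qquad \|\dot z_j+\im e_jz_j\|_{L^\infty}\le C\epsilon^3 .
\end{equation}
The same conclusions hold for every pair $(g,V)$ satisfying (H1)--(H3), (H4$'$) and (H5$'$).
\end{theorem}

The set $\mathcal O$ comes from the next theorem.

\begin{theorem}\label{thm:generic}
Assume (H1) and $g'(0)\neq0$. Then the set $\mathcal O$ of potentials satisfying (H3), (H4$'$) and (H5$'$) is open and dense in $\mathcal V$.
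\end{theorem}

We call $Q_{j\rho}$, $\rho>0$, \emph{stable} if $\sup_{t\ge0}\inf_\vartheta\|u(t)-e^{\im\vartheta}Q_{j\rho}\|_{H^s}\to0$ as $u_0\to Q_{j\rho}$ in $H^s$, and \emph{unstable} otherwise. In the setting of Theorem \ref{thm:main} a small stable wave is asymptotically stable: nearby solutions satisfy \eqref{asym} with $j_0=j$ and $\rho_+$ close to $\rho$.

\begin{theorem}\label{thm:stab}
Assume (H1)--(H3), (H4$'$) and (H5$'$). Let $n\ge2$ and let $s$ be admissible. For all sufficiently small $\rho>0$ the following holds.
\begin{itemize}
\item[(1)] If $e_1\ge0$, then $Q_{1\rho}$ is stable and all the other $Q_{j\rho}$ are unstable. If $e_n\le0$, then $Q_{n\rho}$ is stable and all the others are unstable.
\item[(2)] In general, $Q_{j\rho}$ is unstable if $j>1$ and $e_j+e_1\ge0$, or if $j<n$ and $e_j+e_n\le0$.
\item[(3)] Let $n=2$, and let $N_\pm$ be the least positive integers with
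\[
e_2+N_+(e_2-e_1)>\M,\qquad e_1-N_-(e_2-e_1)<-\M .
\]
Then $Q_{1\rho}$ is stable if and only if $N_+<N_-$, and $Q_{2\rho}$ is stable if and only if $N_-<N_+$.
\end{itemize}
\end{theorem}

When $N_+=N_-$, for instance when $e_1=-e_2$, neither family is stable. This has no counterpart for the NLS, whose first family is always stable.

\begin{remark}
If $g'(0)=0$, then $G_m=0$ for $\|m\|=3$. So (H5$'$) fails whenever an index of length $3$ is resonant, for instance under the open condition $2e_2-e_1>\M$. This explains the assumption on $g$ in Theorem \ref{thm:generic}.
\end{remark}

\begin{remark}
We do not reach the scaling critical space $H^1$ of the cubic equation. Like \cite{CT}, we do not treat multiple eigenvalues, such as those forced by Kramers' symmetry. Theorem \ref{thm:stab} is not a complete classification when $n\ge3$ and $e_1<0<e_n$.
\end{remark}

The nonlinear FGR goes back to Sigal \cite{Sig}. For the NLS, the selection of one standing wave was proved in \cite{TY,SW} in special cases and in \cite{CM1} for general spectra, with simpler proofs in \cite{CM2,CM3}. For the NLD the closest earlier result is \cite[Theorem 1.3]{CT}. It gives \eqref{asym} in $H^4$ and takes the FGR as a hypothesis. That paper leaves open whether the hypothesis holds for generic pairs $(V,g)$, and which standing waves are stable.

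Bambusi and Cuccagna \cite{BC} proved a genericity result for the Klein--Gordon equation, in which the mass and the nonlinearity are varied. For the NLS, \cite{CM2} obtains the FGR for generic $g$, but only under an additional nonvanishing condition on $H$. See the survey \cite{CM4} for the related question for large solitons. In Theorem \ref{thm:generic} both $\M$ and $g$ are fixed, so the cubic equation is covered, and the resonances can have any order.

Boussaid \cite{Bo1,Bo2} constructed stable directions for the NLD with two eigenvalues. In \cite{Bo2} he proved instability for two Kramers doublets in $H^s$, $s>2$, assuming a lowest order resonance and the FGR. Boussaid and Cuccagna \cite{BoC} proved asymptotic stability under spectral and FGR assumptions on the linearization. For $V=0$, small solutions of the cubic equation scatter in $H^s$ for $s>1$ by \cite{MNO}, and in $H^1$ by \cite{BH}.

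We now describe the proofs. We write $u=\Phi(z)+\eta$, where $\Phi$ is a Dirac version of the refined profile of \cite{CM2}. Up to small errors,
\[
\im\dot\eta=H\eta+\sum_{m\in\mathbf R}z^mP_cG_m,
\]
with $P_c$ the projection on the continuous spectrum. Since $z^m$ oscillates with frequency close to $m\cdot\e$, hypothesis (H5$'$) and Plancherel's identity bound $\|z^m\|_{L^2(0,T)}$ in terms of $\|\eta(T)\|_{L^2}$. The latter is controlled by the conserved charge, so no normal form is needed. The same computation shows in which half of the continuous spectrum the radiation lies. When one half dominates, the energy of the radiation is definite along the flow, and this gives Theorem \ref{thm:stab}.

The difficulty in Theorem \ref{thm:generic} is that $G_m$ is a long sum of terms containing resolvents, and these terms might cancel. We conjugate $H$ by a local chiral rotation. This changes $V$ within $\mathcal V$, and it is equivalent to keeping $H$ and giving the nonlinearity variable coefficients. We concentrate the rotation at $(\|m\|-1)/2$ points and let the points collide. The most singular term is an iterated Poisson bracket of two quartic polynomials on $\C^4$, and a positivity argument shows that it is not zero. Separating terms by mixed derivatives in several parameters is a device familiar from nonlinear inverse problems, see \cite{KLU}.

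\section{Notation and coordinates}\label{sec:coord}

In Sections \ref{sec:coord}--\ref{sec:stab} we assume (H1)--(H3), (H4$'$) and (H5$'$), and we fix an admissible $s$. There the constants implicit in $\lesssim$ depend only on $g,V,\M,s$.

\subsection{Notation}

Let $P_\pm$ be the spectral projections of $H$ on $\pm[\M,\infty)$, so that $P_c=P_++P_-$. Fix an integer $r\ge s+4$ and let $\Sigma=H^{r,r}$. For $\lambda\notin\sigma(H)$ the operator $H-\lambda:H^{r+1,r}\to\Sigma$ is an isomorphism. For $\lambda=e_j$ it is an isomorphism between the subspaces orthogonal to $\phi_j$. Set
\[
z\cdot\phi=\sum_jz_j\phi_j,\qquad \rr_\pm(z)=\sum_{m\in\mathbf R,\ \pm m\cdot\e>0}|z^m|,\qquad \rr=\rr_++\rr_- .
\]
If $n\ge2$, fix an integer $N$ with $N\min_{a\ne b}|e_a-e_b|>\M+|e_1|$. If $n\le1$, then $\mathbf R=\emptyset$ and we take $N=1$.

\begin{lemma}\label{lem:comb}
Let $|z|\le1$.
\begin{itemize}
\item[(1)] If $m$ is resonant, then $|z^m|\le\rr(z)$. If $m\in\mathcal I\setminus\mathbf K$, then $|z^m|\le|z|^2\rr(z)$.
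\item[(2)] We have $|z|\,|z_az_b|^N\lesssim\rr(z)$ for $a\ne b$, and $\|m\|\le2N+1$ for $m\in\mathbf K$.
\item[(3)] For every $j$ we have $\rr(z)\lesssim|z|^2\sum_{k\ne j}|z_k|$.
\end{itemize}
\end{lemma}

\begin{proof}
If $m\notin\mathbf K$, a resonant $k\prec m$ of least length belongs to $\mathbf R$. All lengths are odd, so $\|m\|-\|k\|\ge2$. This gives (1).

Take any $c$ and any $N$ pairs $a_i\ne b_i$, labelled so that $e_{a_i}>e_{b_i}$. Then $k=\one_c+\sum_i(\one_{a_i}-\one_{b_i})$ is resonant by the choice of $N$, and $|k_j|$ is at most the number of occurrences of $j$ among $c,a_i,b_i$. With (1) this gives the first part of (2). If $\|m\|\ge2N+3$, we can choose $c$ and the pairs among the factors of $z^m$, each pair having one member from $m^+$ and one from $m^-$. Then $k\prec m$, so $m\notin\mathbf K$.

Finally, a resonant index has length at least $3$ and at least two nonzero entries. This gives (3).
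\end{proof}

\subsection{Coordinates}

The next construction follows \cite{CM2}. Since the eigenfunctions are not real here, the reality of the frequencies needs a separate argument. We write $y=(|z_1|^2,\dots,|z_n|^2)$.

\begin{proposition}[Refined profile]\label{prop:profile}
There are smooth maps $\varphi_m(y)\in H^{r+1,r}$, $m\in\mathbf N$, and $\varpi(y)\in\R^n$, defined for small $y\in[0,\infty)^n$, with $\varphi_m(0)=\phi_m$ and $\varpi(0)=\e$, such that $\Phi(z):=\sum_{m\in\mathbf N}z^m\varphi_m(y)$ satisfies
\begin{equation}\label{profile}
H\Phi+F(\Phi)-\im\,d\Phi(z)\big[(-\im\varpi_jz_j)_j\big]=\sum_{m\in\mathbf R}z^mG_m+\mathcal R(z)
\end{equation}
with $\|\mathcal R(z)\|_\Sigma\lesssim|z|^2\rr(z)$. Moreover $\Phi(e^{\im\vartheta}z)=e^{\im\vartheta}\Phi(z)$, $\Phi(\zeta\one_j)=Q_{j\zeta}$, and
\begin{equation}\label{dPhi}
\|d\Phi(z)[w]-w\cdot\phi\|_\Sigma\lesssim|z|^2|w| .
\end{equation}
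\end{proposition}

\begin{proof}
Let $\varphi=(\varphi_m)_{m\in\mathbf N}$ range over a bounded set and put $\Phi=\sum z^m\varphi_m$. Then $\Phi^\dagger\beta\Phi=A_0+B$, with the real functions
\[
A_0=\sum_m|z^m|^2\varphi_m^\dagger\beta\varphi_m,\qquad B=\sum_{k\ne m}\overline{z^k}z^m\varphi_k^\dagger\beta\varphi_m .
\]
The function $A_0$ is a polynomial in $y$. Every monomial in $B$ has a factor $z_a\overline z_b$ with $a\ne b$. Let $\widetilde g=\sum_{p=0}^Ng^{(p)}(A_0)B^p/p!$. Taylor's formula and Lemma \ref{lem:comb} give
\begin{equation}\label{trunc}
\|F(\Phi)-\widetilde g\beta\Phi\|_\Sigma\lesssim|z|\max_{a\ne b}|z_az_b|^{N+1}\lesssim|z|^2\rr(z).
\end{equation}
Replacing each $z_j\overline z_j$ by $y_j$, we obtain a finite sum $\widetilde g\beta\Phi=\sum_{m\in\mathcal I}z^mF_m(y,\varphi)$. The $F_m$ are smooth $\Sigma$--valued functions of $\varphi$ and of $y$ near $0\in\R^n$.

The left side of \eqref{trunc} is $O(|z|^{2N+3})$. Hence $F_m(0,\varphi)=[z^m]F(\Phi)$ for $m\in\mathbf K$. This coefficient vanishes for $m=\one_j$, and in general it involves only the $\varphi_k$ with $k\prec m$.

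Consider the following system for $\varphi$ and $\varpi\in\C^n$:
\begin{equation}\label{system}
(H-m\cdot\varpi)\varphi_m+F_m(y,\varphi)=0\quad(m\in\mathbf N),\qquad\langle\varphi_{\one_j},\phi_j\rangle=1 .
\end{equation}
At $y=0$ it is solved by $\varphi_m=\phi_m$, $\varpi=\e$. The linearization there is triangular with respect to $\|m\|$. Its diagonal blocks are $(q,c)\mapsto(H-e_j)q-c\phi_j$, with $q\perp\phi_j$ and $c\in\C$, and $H-m\cdot\e$ for $\|m\|\ge3$. They are invertible by (H3) and (H4$'$). So the implicit function theorem gives smooth $\varphi(y)$ and $\varpi(y)$.

We show that $b:=\Im\varpi(y)$ vanishes. By continuity we may assume that all $y_j>0$. On the torus $z_j=\sqrt{y_j}e^{\im\vartheta_j}$ let $\partial=\sum_jb_j\partial_{\vartheta_j}$. Since $\partial A_0=0$,
\[
2\Re\langle\widetilde g\beta\Phi,\partial\Phi\rangle=\int\widetilde g\,\partial B\,dx=\partial\int\sum_{p=0}^N\frac{g^{(p)}(A_0)B^{p+1}}{(p+1)!}\,dx .
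\]
Averaging over the torus and using \eqref{system}, we get
\[
0=\sum_{m\in\mathbf N}|z^m|^2(m\cdot b)\Im\langle F_m,\varphi_m\rangle=\sum_{m\in\mathbf N}|z^m|^2(m\cdot b)^2\|\varphi_m\|_{L^2}^2 .
\]
The terms $m=\one_j$ give $b=0$.

It follows that the vector field $(-\im\varpi_jz_j)_j$ preserves $y$, and that the left side of \eqref{profile} equals
\[
\sum_{m\notin\mathbf N}z^mF_m(y,\varphi(y))+F(\Phi)-\widetilde g\beta\Phi .
\]
For $m\in\mathbf R$ we have $F_m(y,\varphi(y))=G_m+O(|z|^2)$. The other terms are bounded by Lemma \ref{lem:comb}(1) and \eqref{trunc}. This proves \eqref{profile}.

On the coordinate axes $\rr=0$, so $\Phi(\zeta\one_j)=Q_{j\zeta}$ by Proposition \ref{prop:bound}. The remaining claims follow from the form of $\Phi$.
\end{proof}

By \eqref{dPhi}, the map $z\mapsto(\langle\Phi(z),\phi_j\rangle)_j$ is a diffeomorphism near $0$. So every $u\in H^s$ with small $L^2$ norm has a unique decomposition
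\begin{equation}\label{coord}
u=\Phi(z)+\eta,\qquad z\text{ small},\qquad\eta=P_c\eta .
\end{equation}
These coordinates are smooth, bi--Lipschitz and gauge covariant. In particular $|z|+\|\eta\|_{H^\sigma}\sim\|u\|_{H^\sigma}$ for $\sigma=0,s$.

\section{Invariants and equations of motion}

Set $\ell(\eta)=\|\eta\|_{L^\infty}+\|\eta\|_{H^{s,-2}}$ and $\mathcal N=F(\Phi(z)+\eta)-F(\Phi(z))-F(\eta)$.

\begin{lemma}\label{lem:nonlin}
If $|z|+\|\eta\|_{H^s}\le\varepsilon$ with $\varepsilon$ small, then
\[
\|F(\eta)\|_{H^s}\lesssim\|\eta\|_{L^\infty}^2\|\eta\|_{H^s},\qquad\|F(\eta)\|_{L^2}+\|\mathcal N\|_{H^{s,2}}\lesssim\varepsilon^2\ell(\eta).
\]
\end{lemma}

\begin{proof}
The maps $F$, $dF$ and $d^2F$ vanish at $0$. So, with $w=a\Phi+b\eta$,
\[
F(\eta)=\int_0^1\tfrac{(1-c)^2}2\,d^3F(c\eta)[\eta,\eta,\eta]\,dc,\qquad
\mathcal N=\int_{[0,1]^3}d^3F(cw)[w,\Phi,\eta]\,da\,db\,dc .
\]
The coefficients $d^3F(\cdot)$ are bounded multipliers on $H^s$. Indeed they are constant if $g$ is linear, and otherwise $s>3/2$ and Moser's estimate applies. Multiplication by $\langle x\rangle^4\Phi$ has norm $O(|z|)$ on $H^s$. It remains to use
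\[
\|fh\|_{H^s}\lesssim\|f\|_{L^\infty}\|h\|_{H^s}+\|f\|_{H^s}\|h\|_{L^\infty}
\]
and $\|F(\eta)\|_{L^2}\lesssim\|\eta\|_{L^\infty}\|\eta\|_{L^4}^2$.
\end{proof}

These product estimates and \eqref{free} below give local well--posedness in $C_tH^s\cap L^2_tL^\infty$ by the usual contraction, with $V$ treated as a bounded perturbation. The existence time is uniform for small data. Since $s>1$, solutions belong to $C_tH^1\cap C^1_tL^2$. They therefore conserve the charge $\|u\|_{L^2}^2$ and the energy
\[
E(u)=\langle Hu,u\rangle+\int G(u^\dagger\beta u)\,dx,\qquad G'=g,\quad G(0)=0 .
\]

\begin{lemma}\label{lem:eq}
Let $u=\Phi(z)+\eta$ solve \eqref{NLD}, with $|z|+\|\eta\|_{H^s}\le\varepsilon$ small. Then $|\dot z_j+\im e_jz_j|\lesssim\varepsilon^3$ and
\begin{equation}\label{eqeta}
\im\dot\eta=H\eta+P_c\Big(\sum_{m\in\mathbf R}z^mG_m+F(\eta)+\mathbb A\Big),
\end{equation}
where
\begin{equation}\label{errors}
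\|\mathbb A\|_{H^{s,2}}+\sum_{m\in\mathbf R}\Big|\Big(\im\frac d{dt}-m\cdot\e\Big)z^m\Big|\lesssim\varepsilon^2(\rr(z)+\ell(\eta)).
\end{equation}
\end{lemma}

\begin{proof}
Let $w_j=\dot z_j+\im\varpi_jz_j$. By \eqref{profile},
\[
\im\,d\Phi(z)[w]+\im\dot\eta=H\eta+\sum_{m\in\mathbf R}z^mG_m+\mathcal R+F(\eta)+\mathcal N .
\]
Applying $1-P_c$ and using \eqref{dPhi}, we get $|w|\lesssim\rr+\|F(\eta)+\mathcal N\|_{L^2}$. This is $\lesssim\rr+\varepsilon^2\ell(\eta)$ by Lemma \ref{lem:nonlin}, and it is $\lesssim\varepsilon^3$ because $H^1\subset L^6$.

Applying $P_c$ gives \eqref{eqeta} with $\mathbb A=\mathcal R+\mathcal N-\im(d\Phi(z)[w]-w\cdot\phi)$. Finally $\im\frac d{dt}z^m=(m\cdot\varpi)z^m+O(|z|^2|w|)$ for $m\in\mathbf R$, and $\varpi-\e=O(|z|^2)$. The stated bounds follow.
\end{proof}

\section{Dispersion}\label{sec:disp}

In this section we prove the conclusions of Theorem \ref{thm:main} under (H1)--(H3), (H4$'$) and (H5$'$).

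\begin{theorem}[Main estimates]\label{thm:est}
If $\epsilon=\|u_0\|_{H^s}$ is small enough, then the solution exists on $[0,\infty)$ and
\[
\|z\|_{L^\infty(0,\infty)}+\|\eta\|_{S([0,\infty))}+\|\rr(z)\|_{L^2(0,\infty)}\lesssim\epsilon .
\]
\end{theorem}

For a solution on $[0,T]$ we put
\[
\mathcal X=\|\eta\|_{S([0,T])},\qquad\mathcal Z=\|\rr(z)\|_{L^2(0,T)},\qquad\iota=\|\eta(0)\|_{H^s}+\rr(z(0)).
\]

\begin{proposition}\label{prop:est}
There is $\varepsilon_1>0$ such that, if $\|z\|_{L^\infty(0,T)}+\mathcal X\le\varepsilon\le\varepsilon_1$, then
\begin{align}
\mathcal X+\mathcal Z&\lesssim\iota+\|\eta(T)\|_{L^2},\label{est1}\\
\|P_\pm\eta(T)\|_{H^1}&\lesssim\iota+\varepsilon\|\eta(T)\|_{L^2}+\|\rr_\pm(z)\|_{L^2(0,T)}.\label{est2}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Conservation of charge gives $|z|+\|\eta\|_{L^2}\lesssim\epsilon$ as long as the solution exists. By \eqref{est1}, $\mathcal X\le\varepsilon_1/2$ then implies $\mathcal X+\mathcal Z\lesssim\epsilon$. The quantity $\mathcal X$ is continuous in $T$ and is $O(\epsilon)$ at $T=0$. So the bound persists for small $\epsilon$, and the solution is global.
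\end{proof}

\subsection{Bounds on the continuous modes}

We use the following known results. Let $\Pi_\Lambda$, $\Lambda=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(1)] {\rm(\cite{BG}.)} For $V\in\mathcal V$, $H$ has no eigenvalue with $|\lambda|>\M$.
\item[(2)] {\rm(\cite{Bo1}, see \cite[Lemma 5.8]{CT}.)} Under (H2)--(H3), the limits $R_H^\pm(\lambda)$ exist in $B(L^{2,2},L^{2,-2})$ and are continuous in $\lambda$ for $|\lambda|>\M$.
\item[(3)] {\rm(\cite[Theorem 1.1]{Bo2}.)} Under (H2)--(H3), and in particular for $V=0$, we have for all $\sigma\in\R$
\begin{gather*}
\|e^{-\im tH}P_c\psi\|_{L^2H^{\sigma,-2}}\lesssim\|\psi\|_{H^\sigma},\\
\Big\|\int_\R e^{\im tH}P_cf\,dt\Big\|_{H^\sigma}+\Big\|\int_{t'<t}e^{-\im(t-t')H}P_cf(t')\,dt'\Big\|_{L^2H^{\sigma,-2}}\lesssim\|f\|_{L^2H^{\sigma,2}} .
\end{gather*}
\item[(4)] {\rm(\cite{MNO,Bo1}, see \cite[Theorems 5.5 and 5.6]{CT}.)} For $\sigma>1$,
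\begin{equation}\label{free}
\begin{aligned}
\|e^{-\im tD_\M}\psi\|_{L^2L^\infty}&\lesssim\|\psi\|_{H^\sigma},\\
\|e^{-\im tD_\M}\Pi_\Lambda\psi\|_{L^\infty}&\lesssim\Lambda^3|t|^{-3/2}\|\Pi_\Lambda\psi\|_{L^1}.
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:lin}
If $\eta=P_c\eta$ solves $\im\dot\eta=H\eta+P_c(f_1+f_2)$ on $[0,T]$, then
\[
\|\eta\|_{S([0,T])}\lesssim\|\eta(0)\|_{H^s}+\|f_1\|_{L^1H^s}+\|f_2\|_{L^2H^{s,2}} .
\]
\end{lemma}

\begin{proof}
The group $e^{\im tH}$ is uniformly bounded on $H^s$, because $\|\langle H\rangle^sf\|_{L^2}\sim\|f\|_{H^s}$. The bounds in $L^\infty H^s$ and $L^2H^{s,-2}$ then follow from Theorem \ref{thm:known}(3) and Minkowski's inequality. In particular $V\eta$ is bounded in $L^2H^{s,2}$.

For the $L^2L^\infty$ bound, write Duhamel's formula for the free group with source $V\eta+P_c(f_1+f_2)$. Then use \eqref{free} and the estimate
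\begin{equation}\label{retarded}
\Big\|\int_{t'<t}e^{-\im(t-t')D_\M}f(t')\,dt'\Big\|_{L^2L^\infty}\lesssim\|f\|_{L^2H^{s,2}},
\end{equation}
which is proved in the Appendix.
\end{proof}

\subsection{Bounds on the discrete modes}

\begin{lemma}\label{lem:obs}
Let $a_m\in C^1([0,T])$ for $m\in\mathbf R$, and set $b_m=\im\dot a_m-(m\cdot\e)a_m$,
\begin{gather*}
W=\sum_{m\in\mathbf R}\int_0^Ta_m(t)e^{\im tH}P_cG_m\,dt,\\
\mathcal E=\sum_{m\in\mathbf R}\big(\|b_m\|_{L^2}+|a_m(0)|+|a_m(T)|\big).
\end{gather*}
Then, uniformly in $T$,
\[
\sum_m\|a_m\|_{L^2}\lesssim\|W\|_{L^2}+\mathcal E,\qquad\|P_\pm W\|_{H^1}\lesssim\mathcal E+\sum_{\pm m\cdot\e>0}\|a_m\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\widehat a(\lambda)=\int_0^Te^{\im t\lambda}a(t)\,dt$, so that $W=\sum\widehat a_m(H)P_cG_m$. For Schwartz $f$, the spectral measure of $P_cf$ has density $\langle\delta(H-\lambda)f,f\rangle$ on $|\lambda|>\M$. This density is continuous by Theorem \ref{thm:known}(2). It is bounded, because Theorem \ref{thm:known}(3) gives $\|\int a(t)e^{\im tH}P_cf\,dt\|_{L^2}\le C_f\|a\|_{L^2}$ for all $a\in L^2(\R)$.

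By (H4$'$) and (H5$'$) there are disjoint intervals $I_m\subset\R\setminus[-\M,\M]$, centered at $m\cdot\e$, on which the density of $P_cG_m$ is at least $\Gamma_m/2$. Integration by parts gives
\[
(\lambda-m\cdot\e)\widehat a_m(\lambda)=\widehat b_m(\lambda)-\im\big(e^{\im T\lambda}a_m(T)-a_m(0)\big).
\]
Hence $\|\widehat a_m\|_{L^2(\R\setminus I_m)}\lesssim\mathcal E$ for every $m$. It follows that
\[
\|W\|_{L^2}\ge\|1_{I_m}(H)W\|_{L^2}\ge\sqrt{\Gamma_m/2}\,\|\widehat a_m\|_{L^2(I_m)}-C\mathcal E ,
\]
and Plancherel's identity gives the first inequality.

For the second, $\|P_\pm W\|_{H^1}\sim\|P_\pm HW\|_{L^2}$, and the density of $P_cHG_m$ is bounded. So $\|P_\pm W\|_{H^1}\lesssim\sum_m\|\widehat a_m\|_{L^2(\pm[\M,\infty))}$. The terms with $\pm m\cdot\e<0$ are $O(\mathcal E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
By Lemmas \ref{lem:nonlin} and \ref{lem:eq},
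\[
\|F(\eta)\|_{L^1H^s}+\|\mathbb A\|_{L^2H^{s,2}}\lesssim\varepsilon^2(\mathcal X+\mathcal Z).
\]
Lemma \ref{lem:lin}, applied to \eqref{eqeta}, gives $\mathcal X\lesssim\iota+\mathcal Z$ for small $\varepsilon_1$. Now take $a_m=z^m$ in Lemma \ref{lem:obs}. Duhamel's formula and Lemma \ref{lem:lin} give
\begin{equation}\label{duh}
\|e^{\im TH}\eta(T)+\im W\|_{H^s}\lesssim\iota+\varepsilon^2\mathcal Z .
\end{equation}
By \eqref{errors}, $\|b_m\|_{L^2}\lesssim\varepsilon^2(\iota+\mathcal Z)$. Also $|a_m(T)|^2\le|a_m(0)|^2+2\|a_m\|_{L^2}\|b_m\|_{L^2}$. Therefore $\mathcal E\lesssim\iota+\varepsilon\mathcal Z$.

The first inequality of Lemma \ref{lem:obs} now yields $\mathcal Z\lesssim\|\eta(T)\|_{L^2}+\iota+\varepsilon\mathcal Z$, which proves \eqref{est1}. The second, together with \eqref{duh} and \eqref{est1}, proves \eqref{est2}.
\end{proof}

\subsection{Proof of the asymptotics \eqref{asym}}

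By Theorem \ref{thm:est} and \eqref{eqeta}, $(\im\partial_t-D_\M)\eta\in L^1H^s+L^2H^{s,2}$ on $[0,\infty)$. Theorem \ref{thm:known}(3) with $V=0$ shows that $e^{\im tD_\M}\eta(t)$ has a limit $\eta_+$ in $H^s$. In particular $\eta(t)\rightharpoonup0$ in $L^2$. Since $\Phi(z(t))$ stays in a compact set, conservation of charge gives
\begin{equation}\label{limit}
\|\Phi(z(t))\|_{L^2}^2\to\|u_0\|_{L^2}^2-\|\eta_+\|_{L^2}^2 .
\end{equation}
The function $\rr(z(t))$ is Lipschitz and square integrable, so it tends to $0$. By Lemma \ref{lem:comb}(2), $z_az_b\to0$ for $a\ne b$.

If the limit in \eqref{limit} is $0$, then $z\to0$. Otherwise $|z(t)|$ is eventually bounded below, and by continuity there is a single $j_0$ with $z_j\to0$ for all $j\ne j_0$. The function $\rho\mapsto\|Q_{j_0\rho}\|_{L^2}$ has derivative $1+O(\rho^2)$, so \eqref{limit} shows that $|z_{j_0}|$ converges. This proves \eqref{asym}.

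The function $A=\Phi(z)-\sum_jQ_{jz_j}$ vanishes on the coordinate axes, so $A(t)\to0$ in $\Sigma$. Finally, \eqref{bounds} follows from Theorem \ref{thm:est} and Lemma \ref{lem:eq}. \qed

\section{Stability and instability}\label{sec:stab}

Fix $j$ and write $z'=(z_l)_{l\ne j}$. The following condition says that near the $j$th axis the radiation goes mainly into $\pm[\M,\infty)$.
\begin{itemize}
\item[$(U_j^\pm)$] For every $m\in\mathbf R$ with $\pm m\cdot\e<0$ there is a resonant $k$ with $|k_l|\le|m_l|$ for all $l\ne j$, at least one of these inequalities being strict.
\end{itemize}

\begin{proposition}\label{prop:stab}
Let $\rho>0$ be small. Under $(U_j^+)$, $Q_{j\rho}$ is stable if and only if $j=1$. Under $(U_j^-)$, it is stable if and only if $j=n$.
\end{proposition}

\begin{proof}
We treat $(U_j^+)$. For $(U_j^-)$ one exchanges $P_+$ and $P_-$ and changes the sign of the functional $\mathcal L$ below. Let $Q=Q_{j\rho}$ and
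\[
d=\big||z_j|-\rho\big|+|z'|+\|\eta\|_{H^s}\sim\inf_\vartheta\|u-e^{\im\vartheta}Q\|_{H^s}.
\]
By Theorem \ref{thm:est}, solutions with $d(0)\le\rho$ satisfy the hypothesis of Proposition \ref{prop:est} for all $T$, with $\varepsilon$ a fixed multiple of $\rho$.

If $|z_j|\ge\rho/2$, then $(U_j^+)$ and Lemma \ref{lem:comb}(1) give $\rr_-\le C(\rho)|z'|\rr$. So there is $d_*\in(0,\rho/2)$ such that $d\le d_*$ implies $\rr_-\le\varepsilon\rr$. Suppose that $d\le d_*$ on $[0,T]$. Then \eqref{est1} and \eqref{est2} give $\|P_-\eta(T)\|_{H^1}\lesssim\iota+\varepsilon\|\eta(T)\|_{L^2}$. Using \eqref{est1} again, we obtain
\begin{equation}\label{coercive}
\begin{aligned}
\langle(H-e_j)\eta(T),\eta(T)\rangle&\ge(\M-e_j)\|\eta(T)\|_{L^2}^2-C\|P_-\eta(T)\|_{H^1}^2\\
&\ge c\|\eta(T)\|_{H^s}^2-C\iota^2 .
\end{aligned}
\end{equation}

The functional $\mathcal L(u)=E(u)-E_{j\rho}\|u\|_{L^2}^2$ is conserved and gauge invariant, and $Q$ is a critical point of it. To expand it, rotate $u$ so that $z_j>0$. By \eqref{dPhi},
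\[
u-Q=(z_j-\rho)\phi_j+\sum_{l\neq j}z_l\phi_l+\eta+O_{H^s}(\varepsilon^2d).
\]
The Hessian of the nonlinear part of $E$ is $O(\varepsilon^2)$ on $H^1$. Hence
\begin{equation}\label{expand}
\mathcal L(u)-\mathcal L(Q)=\mathfrak q(z')+\langle(H-e_j)\eta,\eta\rangle+O(\varepsilon^2d^2),
\end{equation}
where $\mathfrak q(z')=\sum_{l\ne j}(e_l-e_j)|z_l|^2$. Conservation of charge gives
\begin{equation}\label{amp}
\big||z_j(T)|-\rho\big|\lesssim\big|\|Q_{jz_j(T)}\|_{L^2}-\|Q\|_{L^2}\big|\lesssim d(0)+|z'(T)|+\|\eta(T)\|_{L^2}.
\end{equation}
By Lemma \ref{lem:comb}(3), $\iota\lesssim\|\eta(0)\|_{H^s}+\varepsilon^2d(0)$. We equate \eqref{expand} at times $0$ and $T$ and use \eqref{coercive} and \eqref{amp}. For small $\rho$ this gives
\begin{equation}\label{lyap}
\begin{aligned}
&\mathfrak q(z'(T))-C\varepsilon^2|z'(T)|^2+\tfrac c2\|\eta(T)\|_{H^s}^2\\
&\qquad\le\mathfrak q(z'(0))+C\|\eta(0)\|_{H^s}^2+C\varepsilon^2d(0)^2 .
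\end{aligned}
\end{equation}

If $j=1$, then $\mathfrak q$ is positive definite, and \eqref{amp}--\eqref{lyap} give $d(T)\lesssim d(0)$. If $d(0)\ll d_*$, this holds for all $T$ by continuity. So $Q$ is stable.

If $j>1$, take $u_0=\Phi(\rho\one_j+\kappa\one_1)$ with $\kappa>0$ arbitrarily small. The right side of \eqref{lyap} is $-(e_j-e_1-C\varepsilon^2)\kappa^2<0$. Suppose that $d\le d_*$ for all times. Then $z'(T)\to0$ by \eqref{asym}, so the left side has nonnegative lower limit. This is a contradiction, and $Q$ is unstable.
\end{proof}

The last step is the energy comparison used for excited states of the NLS in \cite{CM1}. Inequality \eqref{coercive} is what makes it available for the NLD.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We claim that $e_j+e_1\ge0$ implies $(U_j^+)$. Let $m\in\mathbf R$ with $m\cdot\e<-\M$. For every $a$, the index $k=\one_j+\one_a-m\in\mathcal I$ has $k\cdot\e>\M$. If $m_j\ge1$, we could choose $a$ with $\one_j+\one_a\le m^+$ and get $k\prec m$, which is impossible. So $m_j\le0$, and any $a$ with $m_a\ge1$ gives the $k$ required by $(U_j^+)$. In the same way $e_j+e_n\le0$ implies $(U_j^-)$. Now (1) and (2) follow from Proposition \ref{prop:stab}.

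For $n=2$, the only candidates for $\mathbf R$ are $\mu=(-N_+,N_++1)$ and $\nu=(N_-+1,-N_-)$. They satisfy $\mu\cdot\e>\M$ and $\nu\cdot\e<-\M$. If $N_+<N_-$, then $\mu\prec\nu$, so $\mathbf R=\{\mu\}$ and both $(U_1^+)$ and $(U_2^+)$ hold. If $N_-<N_+$, then likewise $(U_1^-)$ and $(U_2^-)$ hold. If $N_+=N_-$, then $|\mu_1|<|\nu_1|$ gives $(U_2^+)$, and $|\nu_2|<|\mu_2|$ gives $(U_1^-)$. In each case Proposition \ref{prop:stab} gives (3).
\end{proof}

\section{Genericity of the Fermi Golden Rule}

We now prove Theorem \ref{thm:generic}, which together with Section \ref{sec:disp} gives Theorem \ref{thm:main}. We assume (H1) and $g'(0)\ne0$. Let $\mathcal V_0$ be the dense subspace of compactly supported elements of $\mathcal V$, and let $\delta_0$ be the Dirac mass at $0\in\R^3$.

\subsection{Values of eigenfunctions at a point}

\begin{lemma}\label{lem:ucp}
Let $V\in\mathcal V$, $\lambda\in\R$ and $\xi\in\C^4$. If a distribution $h$ solves $(H-\lambda)h=\xi\delta_0$ and vanishes on a nonempty open set, then $h=0$ and $\xi=0$.
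\end{lemma}

\begin{proof}
Away from $0$, $h$ is smooth, and applying $D_\M+\lambda$ shows that $|\Delta h|\le C(|h|+|\nabla h|)$. By unique continuation for this inequality \cite{Ar}, $h$ is supported at $0$. So $h=p(\partial)\delta_0$ for a polynomial $p$. If $p\ne0$, its top homogeneous part satisfies $(\alpha\cdot\zeta)p_{top}(\zeta)=0$ for all $\zeta\in\R^3$. This is impossible, since $\alpha\cdot\zeta$ is invertible for $\zeta\neq0$.
\end{proof}

\begin{lemma}\label{lem:psi}
Let $V\in\mathcal V_0$ satisfy (H3), let $|\lambda|>\M$ and let $\xi\in\C^4\setminus\{0\}$. There is $f\in C_c^\infty$ such that $\psi=\delta(H-\lambda)f$ satisfies $\psi(0)^\dagger\xi\ne0$.
\end{lemma}

\begin{proof}
Cutting off a parametrix gives a compactly supported distribution $h$ with $(H-\lambda)h=\xi\delta_0-f$ and $f\in C_c^\infty$. The function $\psi=\delta(H-\lambda)f$ is a smooth solution of $(H-\lambda)\psi=0$. Hence $\psi(0)^\dagger\xi=\langle f,\psi\rangle$. Suppose that this number is $0$.

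Let $w=R_H^+(\lambda)f$. Then $w=R_{D_\M}^+(\lambda)f_1$ with $f_1=f-Vw\in C_c^\infty$, and $\Im\langle w,f_1\rangle=\Im\langle w,f\rangle=0$. On the sphere $|\zeta|^2=\lambda^2-\M^2$, the matrix $(\alpha\cdot\zeta+\M\beta+\lambda)/(2\lambda)$ is the spectral projection of the symbol of $D_\M$ for the eigenvalue $\lambda$. So $\Im\langle w,f_1\rangle=0$ means that the numerator in
\[
\widehat w(\zeta)=\frac{(\alpha\cdot\zeta+\M\beta+\lambda)\widehat f_1(\zeta)}{|\zeta|^2+\M^2-(\lambda+\im0)^2}
\]
vanishes on that sphere. Thus $w\in L^2$.

Outside a ball $(\Delta+\lambda^2-\M^2)w=0$, so $w$ has compact support by Rellich's theorem. But $(H-\lambda)(h+w)=\xi\delta_0$, which contradicts Lemma \ref{lem:ucp}.
\end{proof}

\begin{lemma}\label{lem:subm}
Let $V\in\mathcal V_0$ satisfy (H3), with $|e_1|,\dots,|e_n|$ distinct. For small $W\in\mathcal V_0$ let $e_j^W,\phi_j^W$ be the eigenvalues and eigenfunctions of $H+W$, normalized by $\langle\phi_j^W,\phi_j\rangle=1$. Then the maps
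\[
W\mapsto(e_j^W)_j\in\R^n,\qquad(W,c)\mapsto(c_j\phi_j^W(0))_j\in(\C^4)^n\quad(c\in\C^n)
\]
have surjective differentials at $W=0$, $c=(1,\dots,1)$.
\end{lemma}

\begin{proof}
We start with an observation. Let $h_j$ be tempered distributions such that $(H-e_j)h_j$ has compact support, and suppose that
\begin{equation}\label{sep}
\sum_j(\phi_jh_j^\dagger+h_j\phi_j^\dagger)=0\quad\text{outside a ball}.
\end{equation}
Then each term of the sum vanishes outside a ball.

Indeed, let $\kappa_j=(\M^2-e_j^2)^{1/2}$. Since $V$ has compact support, $\phi_j$ and $h_j$ are convolutions of $e^{-\kappa_j|x|}/|x|$ with compactly supported distributions. For $|\omega|=1$, the function $|t\omega-x'|-t$ is holomorphic in $1/t$ near $0$, uniformly in $\omega$ and in bounded $x'$. So for $t\ge t_0$, with $t_0$ independent of $\omega$, the $j$th term at $x=t\omega$ is $e^{-2\kappa_jt}$ times a convergent power series in $1/t$. The $\kappa_j$ are distinct, so all these series vanish.

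The differential of the first map is $W\mapsto(\langle W\phi_j,\phi_j\rangle)_j$. If $b\in\R^n$ is orthogonal to its range, then \eqref{sep} holds with $h_j=b_j\phi_j$. The observation and Lemma \ref{lem:ucp} give $b=0$.

The differential of the second map is $(W,c)\mapsto(c_j\phi_j(0)-(R_jW\phi_j)(0))_j$, where $R_j$ is the reduced resolvent at $e_j$. Let $(\xi_j)_j$ be orthogonal to its range for the real inner product. Varying $c$ gives $\phi_j(0)^\dagger\xi_j=0$. Hence $h_j:=R_j(\xi_j\delta_0)$ solves $(H-e_j)h_j=\xi_j\delta_0$. Varying $W$ gives $\Re\sum_j\langle W\phi_j,h_j\rangle=0$ for all $W$, which implies \eqref{sep}.

By the observation and Lemma \ref{lem:ucp}, for each $j$ there is a ball, far from $0$, on which $\phi_j\ne0$ and $\phi_jh_j^\dagger+h_j\phi_j^\dagger=0$. There $h_j=\im\tau\phi_j$ with $\tau$ real and smooth. Both $h_j$ and $\phi_j$ are annihilated by $H-e_j$ on this ball, so $(\alpha\cdot\nabla\tau)\phi_j=0$ and $\tau$ is constant. Lemma \ref{lem:ucp}, applied to $h_j-\im\tau\phi_j$, gives $\xi_j=0$.
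\end{proof}

\subsection{Iterated Poisson brackets}

For a real polynomial $q$ on $\C^4\simeq\R^8$ we write $\nabla q=\partial q/\partial\overline v$, so that $dq[w]=2\Re(w^\dagger\nabla q)$. Let $J=-\im\alpha_3$ and $\{q,q'\}=dq'[J\nabla q]$. Since $J^\dagger=-J$, this bracket is antisymmetric, and
\begin{gather}
\nabla\{q,q'\}=d(\nabla q')[J\nabla q]-d(\nabla q)[J\nabla q'],\label{bracket}\\
\{v^\dagger Av,v^\dagger Bv\}=\im\,v^\dagger(A\alpha_3B-B\alpha_3A)v\quad\text{for hermitian }A,B.\nonumber
\end{gather}
The matrix $\gamma_5=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ commutes with the $\alpha_j$ and anticommutes with $\beta$. Set
\[
\beta'=\im\beta\gamma_5,\qquad X=v^\dagger\beta v,\qquad Y=v^\dagger\beta'v,\qquad Z=v^\dagger\alpha_3\gamma_5v .
\]
These three forms are real, and
\begin{equation}\label{so}
\{X,Y\}=2Z,\qquad\{Y,Z\}=-2X,\qquad\{X,Z\}=2Y .
\end{equation}
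Define
\[
q_1=XY,\qquad q_2=Y^2-X^2,\qquad\mathcal P_1=q_2,\qquad\mathcal P_{L+1}=\{q_1,\mathcal P_L\}.
\]
For $m\in\mathcal I$ with $\|m\|=2L+1\ge3$, let
\[
p_m(\xi_1,\dots,\xi_n)=[z^m]\,\nabla\mathcal P_L\Big(\sum_jz_j\xi_j\Big),\qquad\xi_j\in\C^4 .
\]
Note that $p_m(c_1\xi_1,\dots,c_n\xi_n)=c^mp_m(\xi_1,\dots,\xi_n)$ for $c\in\C^n$.

\begin{lemma}\label{lem:poly}
The polynomial map $p_m$ is not identically zero.
\end{lemma}

\begin{proof}
By \eqref{so}, the derivation $\{q_1,\cdot\}$ acts by
\[
X\mapsto-2XZ,\qquad Y\mapsto2YZ,\qquad Z\mapsto2Y^2-2X^2 .
\]
So $\mathcal P_L$ is homogeneous of degree $L+1$ in $X,Y,Z$. The derivation preserves multiples of $X$. By induction, $\mathcal P_L$ is congruent modulo $X$ to a nonzero polynomial in $Y,Z$ with nonnegative coefficients. At $v=(1,0,-\im,0)$ we have $X=0$ and $Y=Z=2$, so $\mathcal P_L(v)>0$.

Hence $\nabla\mathcal P_L(v)=\mathbf f(v,\overline v)$ for a nonzero holomorphic polynomial map $\mathbf f$ of bidegree $(L+1,L)$. Take $\xi_j=a$ when $m_j>0$, $\xi_j=b$ when $m_j<0$, and $\xi_j=0$ otherwise. Then $p_m$ equals $\mathbf f(a,\overline b)$ times a product of two multinomial coefficients. This is nonzero for suitable $a,b$.
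\end{proof}

Next we show how these brackets arise from point interactions. Let $f_1,\dots,f_L$ be real polynomial maps of $\C^4$ into itself. Let $y_1,\dots,y_L$ be distinct real numbers and put
\[
\kappa_{il}=\frac{\operatorname{sgn}(y_i-y_l)}{4\pi|y_i-y_l|^2}.
\]
Let $\tau_1,\dots,\tau_L$ be commuting real formal variables with $\tau_i^2=0$. For $v\in\C^4$ the system
\begin{equation}\label{points}
v_i=v+\sum_{l\ne i}\kappa_{il}J\,\tau_lf_l(v_l),\qquad i=1,\dots,L,
\end{equation}
has a unique solution, obtained by finitely many iterations. Let $T_y(f_1,\dots,f_L)(v)$ be the coefficient of $\tau_1\cdots\tau_L$ in $\sum_i\tau_if_i(v_i)$. Each of its terms contains each $f_i$ exactly once. So each term corresponds to a rooted tree on $\{1,\dots,L\}$ and has one factor $\kappa_{il}$ per edge.

\begin{lemma}\label{lem:collide}
The map $\nabla\mathcal P_L$ belongs to the real linear span of the maps $T_y(\nabla q_1,\dots,\nabla q_1,\nabla q_2)$, as $y$ varies.
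\end{lemma}

\begin{proof}
For $L=1$ we have $T_y(f_1)=f_1$. For $L\ge2$ let $\kappa=\kappa_{L-1,L}=-\kappa_{L,L-1}$ and $\widetilde f=df_{L-1}[Jf_L]-df_L[Jf_{L-1}]$. We claim that
\begin{equation}\label{collide}
\lim_{y_L\to y_{L-1}}\kappa^{-1}T_y(f_1,\dots,f_L)=T_{(y_1,\dots,y_{L-1})}(f_1,\dots,f_{L-2},\widetilde f).
\end{equation}
Since $T_y$ is affine in $\kappa$, the limit is the coefficient of $\kappa$, computed with $\kappa_{iL}=\kappa_{i,L-1}$ for $i\le L-2$. With these values put $w=v+\sum_{l\le L-2}\kappa_{L-1,l}J\tau_lf_l(v_l)$. Then
\[
v_{L-1}=w+\kappa J\tau_Lf_L(v_L),\qquad v_L=w-\kappa J\tau_{L-1}f_{L-1}(v_{L-1}),
\]
and $\tau_i^2=0$ gives
\[
\tau_{L-1}f_{L-1}(v_{L-1})+\tau_Lf_L(v_L)=\tau_{L-1}f_{L-1}(w)+\tau_Lf_L(w)+\kappa\tau_{L-1}\tau_L\widetilde f(w).
\]
The last two points enter the other equations, and the sum $\sum\tau_if_i(v_i)$, only through this expression. A term containing $\kappa$ already contains $\tau_{L-1}\tau_L$, so the first two summands do not contribute to it. This proves \eqref{collide}.

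Apply \eqref{collide} $L-1$ times. By \eqref{bracket}, the result is $(-1)^{L-1}\nabla\mathcal P_L$. The span is finite dimensional, so it contains all these limits.
\end{proof}

\subsection{Chiral rotations}

For $\theta\in C_c^\infty(\R^3,\R)$ let $U_\theta=e^{\im\theta\gamma_5}$. Then $U_\theta HU_\theta^{-1}=D_\M+V_\theta$, where
\[
V_\theta=U_\theta(\M\beta+V)U_\theta^{-1}-\M\beta-\gamma_5\,\alpha\cdot\nabla_x\theta .
\]
If $V\in\mathcal V_0$, then $V_\theta\in\mathcal V_0$, and $V_{t\theta}\to V$ as $t\to0$. The passage from $V$ to $V_\theta$ preserves the eigenvalues, (H3) and (H4$'$).

\begin{proposition}\label{prop:chiral}
Let $V\in\mathcal V_0$ satisfy (H3) and (H4$'$). Let $m\in\mathbf R$ and suppose that $\xi:=p_m(\phi_1(0),\dots,\phi_n(0))\ne0$. Then there is $\theta$ such that $\Gamma_m(V_{t\theta})>0$ for all small $t\ne0$.
\end{proposition}

\begin{proof}
Write $\|m\|=2L+1$. By Lemma \ref{lem:psi}, choose $\psi=\delta(H-m\cdot\e)f$ with $\psi(0)^\dagger\xi\ne0$.

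\emph{Step 1: moving the rotation to the nonlinearity.} We have $F(U_\theta v)=U_\theta F_\theta(v)$, where
\[
F_\theta(v)=g(v^\dagger\beta_\theta v)\beta_\theta v,\qquad\beta_\theta=U_\theta^{-1}\beta U_\theta=\cos(2\theta)\beta+\sin(2\theta)\beta' .
\]
Let $G_m^\theta$ be defined by \eqref{rec} with the original $H$ and $\phi_j$, and with $F_\theta$ in place of $F$. Then $G_m(V_\theta)=U_\theta G_m^\theta$, and $\Gamma_m(V_\theta)=\langle\delta(H-m\cdot\e)G_m^\theta,G_m^\theta\rangle$. By the Cauchy--Schwarz inequality, $\Gamma_m(V_\theta)>0$ whenever
\[
\mathcal A(\theta):=\langle G_m^\theta,\psi\rangle\ne0 .
\]
The function $t\mapsto\mathcal A(t\theta)$ is real analytic on $\R$. So it is enough to find one $\theta$, of any size, with $\mathcal A(\theta)\ne0$. Suppose instead that $\mathcal A\equiv0$.

\emph{Step 2: isolating the cubic terms.} By induction in \eqref{rec}, $\mathcal A(\theta)$ is a finite sum of terms of the following kind. Each is real multilinear in $\nu$ homogeneous Taylor parts of $F_\theta$, of degrees $2l_1+1,\dots,2l_\nu+1$, where $l_i\ge1$ and $\sum l_i=L$. Thus $\nu\le L$, with equality only if all these parts are cubic.

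The cubic part of $F_\theta$ is $\frac12g'(0)\nabla(X\cos2\theta+Y\sin2\theta)^2$. Its first and second derivatives in $\theta$ at $0$ are $2g'(0)\nabla q_1$ and $4g'(0)\nabla q_2$.

Take $\theta=\sum_{i=1}^Lt_i\chi_i$, where the $\chi_i\in C_c^\infty$ are nonnegative and have disjoint supports. Then $F_\theta=F+\sum_i(F_{t_i\chi_i}-F)$. Apply $\partial_{t_1}\cdots\partial_{t_{L-1}}\partial_{t_L}^2$ to $\mathcal A(\theta)$ at $t=0$. Only the terms that contain all $L$ differences survive. They have $\nu=L$, and they contain the cubic part of each difference exactly once.

Since $g'(0)\ne0$, we reach the following conclusion. Replace $F$ in \eqref{rec} by
\begin{equation}\label{model}
\sum_{i=1}^L\tau_ia_i(x)f_i(v),\qquad(a_i,f_i)=\begin{cases}(\chi_i,\nabla q_1),&i<L,\\(\chi_L^2,\nabla q_2),&i=L.\end{cases}
\end{equation}
Then the coefficient of $\tau_1\cdots\tau_L$ in $\langle G_m,\psi\rangle$ is zero.

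\emph{Step 3: concentration at $L$ points.} For $\lambda\notin\sigma(H)$, the resolvent $(H-\lambda)^{-1}$ is locally a pseudodifferential operator which differs from $(-\im\alpha\cdot\nabla_x)^{-1}$ by an operator of order $-2$. So its kernel is smooth off the diagonal, and near $x=x'=0$ it satisfies
\begin{equation}\label{kernel}
R(\lambda;x,x')=\frac{\im\,\alpha\cdot(x-x')}{4\pi|x-x'|^3}+O(|x-x'|^{-1}).
\end{equation}
The coefficient found in Step 2 is a finite sum of integrals against $\prod_ia_i(x_i)\,dx_i$. Each integrand corresponds to a rooted tree on $\{1,\dots,L\}$. It has one kernel $R(k\cdot\e;x_i,x_l)$, or its conjugate, for each of the $L-1$ edges. Its other factors are values of $\psi$, of the $\phi_j$ and of their conjugates. It is therefore continuous where the $x_i$ are distinct.

We may thus let each $a_i$ tend to the Dirac mass at a point $x_i$, the points being distinct. We get
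\begin{equation}\label{zero}
[\tau_1\cdots\tau_Lz^m]\sum_i\tau_i\,\psi(x_i)^\dagger f_i(v_i)=0,
\end{equation}
where the recursion \eqref{rec} now reads
\begin{equation}\label{points2}
v_i=z\cdot\phi(x_i)-\sum_{l\ne i}\ \sum_{k\prec m,\ \|k\|\ge3}z^kR(k\cdot\e;x_i,x_l)\,\tau_l\,[z^k]f_l(v_l).
\end{equation}

\emph{Step 4: collision of the points.} Take $x_i=(0,0,\sigma y_i)$ and let $\sigma\searrow0$. By \eqref{kernel},
\[
-\sigma^2R(k\cdot\e;x_i,x_l)\to\kappa_{il}J,
\]
and this limit does not depend on $k$. In \eqref{points} with $v=z\cdot\phi(0)$, just as in \eqref{points2}, only the coefficients of $z^k$ with $k\prec m$ contribute to the coefficient of $z^m$. So, after multiplication by $\sigma^{2(L-1)}$, equation \eqref{zero} becomes in the limit
\[
\psi(0)^\dagger\,[z^m]\,T_y(\nabla q_1,\dots,\nabla q_1,\nabla q_2)(z\cdot\phi(0))=0 .
\]
This holds for all distinct $y_1,\dots,y_L$. By Lemma \ref{lem:collide} we may replace $T_y$ by $\nabla\mathcal P_L$. The result is $\psi(0)^\dagger\xi=0$, a contradiction.
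\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

\emph{Hypothesis (H3).} The operator $K_V(\lambda)=(D_\M+\lambda)(-\Delta+\M^2-\lambda^2)^{-1}V$ is compact on $L^{2,-2}$. It is norm continuous in $(\lambda,V)\in[-\M,\M]\times\mathcal V$. The operator $1+K_V(\lambda)$ fails to be invertible exactly when $\lambda$ is an eigenvalue or an irregular threshold.

So regularity of the thresholds is an open condition. It is dense, since it holds for $tV$ with $t$ outside a discrete set. Near a potential with regular thresholds, the eigenvalues in the gap stay away from $\pm\M$, so their total multiplicity is finite and locally constant. By Theorem \ref{thm:known}(1) there are no other eigenvalues. Hence (H3) is open.

Let $\phi,\phi'$ be orthonormal eigenfunctions with the same eigenvalue. By Lemma \ref{lem:ucp} they are both nonzero at some point. So $\langle W\phi,\phi'\rangle\ne0$ for some $W\in\mathcal V_0$, and the perturbation $tW$ splits the eigenvalue. After finitely many such perturbations all eigenvalues are simple. Thus the elements of $\mathcal V_0$ satisfying (H3) are dense in $\mathcal V$.

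\emph{Openness of (H4$'$) and (H5$'$).} Assume (H4$'$) and perturb $\e$ slightly. Each element of $\mathbf K$ remains resonant or nonresonant. If $m\notin\mathbf K$, some $k\prec m$ lies in $\mathbf R$; if $m\in\mathbf K$, every $k\prec m$ lies in $\mathbf N$. Hence $\mathbf K$ and $\mathbf R$ do not change, and (H4$'$) is open.

With a continuous choice of the $\phi_j$, the functions $G_m\in L^{2,2}$ depend continuously on $V$. The operator $R_H^\pm=(1+R_{D_\M}^\pm V)^{-1}R_{D_\M}^\pm$ depends continuously on $(\lambda,V)$. So each condition $\Gamma_m>0$ is open.

\emph{Density.} Start from $V\in\mathcal V_0$ satisfying (H3). Every perturbation below lies in $\mathcal V_0$ and can be taken so small that it preserves the open conditions already obtained.

Add $t\chi I$, where $\chi\in C_c^\infty$ is nonnegative and nonzero. Every eigenvalue has positive derivative in $t$, so for small $t\ne0$ the $|e_j|$ are distinct.

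By Lemma \ref{lem:subm} we can next move $\e$ to any nearby point of $\R^n$. Choose a point for which $e_1,\dots,e_n,\M$ are rationally independent. Then (H4$'$) holds.

Now fix $m\in\mathbf R$. By Lemma \ref{lem:poly}, the zero set of $p_m$ has empty interior. By Lemma \ref{lem:subm} and the homogeneity of $p_m$, a further perturbation gives $p_m(\phi_1(0),\dots,\phi_n(0))\ne0$. Proposition \ref{prop:chiral} then gives a perturbation with $\Gamma_m>0$. Repeating these two steps for each of the finitely many $m\in\mathbf R$, we obtain (H5$'$). \qed

\appendix
\section{Appendix: proof of the estimate \eqref{retarded}}

The Christ--Kiselev lemma does not apply, because both time exponents equal $2$. We use instead a dyadic decomposition in $t-t'$, as in \cite{KT}, and absorb a logarithm by means of $s>1$. Fix $\sigma\in(1,s)$ and let $f_\Lambda=\Pi_\Lambda f$.

Up to a null set, $\{t'<t\}$ is a disjoint union of Whitney squares $I'\times I$. Here $I',I$ are dyadic intervals of the same length $2^l$, $l\in\Z$, at distance comparable to $2^l$. Each interval occurs in a bounded number of squares. Set
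\[
B_l(t)=\sum_{|I|=2^l}1_I(t)\int_{I'}e^{-\im(t-t')D_\M}f_\Lambda(t')\,dt',
\]
the sum being over the squares of side $2^l$. We claim that
\[
\|B_l\|_{L^2L^\infty}\lesssim\min\big\{2^l\Lambda^{3/2},\ \Lambda^\sigma,\ 2^{-l/2}\Lambda^3\big\}\,\|f_\Lambda\|_{L^2L^{2,2}} .
\]
The first bound follows from the inequalities of Bernstein and Young. For the second, apply on each square the first estimate in \eqref{free} and Theorem \ref{thm:known}(3) with $V=0$, and then sum the squares of the norms. The third follows from the second estimate in \eqref{free}, Young's inequality and $L^{2,2}\subset L^1$.

The sum of the minimum over $l\in\Z$ is $O(\Lambda^\sigma\log(2\Lambda))$. By Plancherel's identity, $\|f_\Lambda\|_{L^{2,2}}\lesssim\Lambda^{-s}\|f\|_{H^{s,2}}$. Since $\sigma<s$, we can sum over $\Lambda$, and \eqref{retarded} follows. \qed

\end{document}
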